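# An Anchored Survival Estimator that Attains the Optimal Rate for Left-Truncated and Interval-Censored Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many cohorts enroll event-free individuals at different ages and then test them periodically, so that event times are both left-truncated and interval-censored. The nonparametric maximum likelihood estimator of the survival function is known to be inconsistent for such data. Its limit, and the best accuracy available to any estimator, have remained undetermined. We answer both questions for schedules with a minimum spacing between visits. We prove that the estimator converges to the true survival function multiplied by a random factor, which is smaller than one almost surely and has an explicit distribution. We then propose an anchored estimator, which conditions the same fit on survival to a data-driven entry time. We show that it attains the minimax rate, however sparse early entry may be, and we derive its limit distribution. This rate can be much slower than the cube-root rate for untruncated data.

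## 1 Introduction

Studies of HIV infection, dementia and disability often record the event of interest only through periodic tests. An individual enters with a documented negative test and is examined at later visits. When the time scale is age, those who had the event before enrollment are never seen. The event time is then left-truncated at entry and interval-censored afterwards.

The standard nonparametric method for such data is the maximum likelihood estimator of Turnbull (1976), as corrected by Frydman (1994). Hudgens (2005) studied its support and existence. Each kind of incompleteness is well understood on its own. Under left truncation alone the estimator is consistent (Woodroofe, 1985). Under interval censoring alone, with separated visits, it has a cube-root limit distribution (Groeneboom, 1996), and smooth functionals can be estimated at the root-$n$ rate (Geskus and Groeneboom, 1997).

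The combination behaves differently. Pan and Chappell (1999) showed that with one follow-up visit the estimator is inconsistent, although its conditional version is consistent. Proposed replacements include an iterative Nelson estimator (Pan and Chappell, 1998) and a modified likelihood (Shen, 2020), both assessed by simulation. Pan, Chappell and Kosorok (1998) proved consistency of an estimator that assumes a monotone hazard. To our knowledge, three questions remain open. What does Turnbull's estimator converge to? How accurately can the unconditional survival function be estimated? Can that accuracy be recovered from the maximum likelihood fit?

In this paper, we answer these questions when successive visits are separated. We first show that the limiting error of Turnbull's estimator is a single random factor, determined by the earliest entrants. We then remove this factor by conditioning on survival to a suitable entry time. If $G$ is the distribution function of the entry times and $b_n$ solves $nb_n^2G(b_n)=1$, the resulting estimator has error of order $b_n+n^{-1/3}$, and no estimator has a better rate. Finally, we derive its limit distribution.

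Several ingredients come from earlier work. The inconsistency resembles that of the Grenander estimator at zero (Woodroofe and Sun, 1993), which Kulikov and Lopuhaä (2006) repaired by moving away from the boundary. The equation for $b_n$ is the bandwidth equation for regression with a degenerate design (Gaïffas, 2005). Our local analysis follows Groeneboom (1996) in using a switching relation and in controlling distant visits through smooth functionals. The new difficulty is that the fitted cumulative hazard has no consistent level and may be infinite near the origin.

## 2 Methodology

Consider $n$ independent and identically distributed individuals. Each has an entry time $T=U_0$ and visit times $U_1<\dots<U_K$ in $(T,\tau]$, where $K\ge1$ may be random. The event time $X$ has hazard $\lambda_0$, cumulative hazard $\Lambda_0$ and survival function $S_0=e^{-\Lambda_0}$. Only individuals with $X>T$ are sampled, and the schedule is otherwise uninformative:
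$$
\Pr(X>x\mid K,U_0,\dots,U_K)=S_0(x)/S_0(T),\qquad x\ge T.
$$
Let $G$ be the distribution function of $T$ among sampled individuals, and let $T_{(1)}\le\dots\le T_{(n)}$ be the ordered entry times.

**Definition 1 (Spell).** *For each $j\le K$ with $X>U_{j-1}$, an individual contributes the spell $(u,v,\delta)=(U_{j-1},U_j,1\{X\le U_j\})$. The endpoints of the spells are the observation times.*

### 2.1 Turnbull (1976) Estimator

For a measure $\Lambda$ on $(0,\tau]$, let $p_\Lambda(u,v)=1-\exp\{-\Lambda(u,v]\}$. The likelihood is
$$
\prod_{\text{spells}}p_\Lambda(u,v)^{\delta}\{1-p_\Lambda(u,v)\}^{1-\delta}.
$$
It depends only on the increments of $\Lambda$ between consecutive observation times. We allow these to lie in $[0,\infty]$, so that a maximizer exists. Let $\hat\Lambda$ be any maximizer supported on the observation times after $T_{(1)}$. Turnbull's estimator, which we call the standard estimator, is
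$$
\hat S(t)=\exp\{-\hat\Lambda(0,t]\}.
$$

### 2.2 Assumptions

Let $\nu(B)$ be the expected number of spells of one individual with $(u,v)\in B$, and let $\mu$ be the sum of the two marginals of $\nu$. Write the sum of $\nu$ and its image under $(u,v)\mapsto(v,u)$ as $\mu(dx)\pi(x,dy)$. Thus $\pi(x,\cdot)$ is the distribution of the other end of a spell that has one end at $x$.

**Assumption 1 (Bounded Hazard).** *For some $M>1$, $1/M\le\lambda_0\le M$ on $[0,\tau]$.*

**Assumption 2 (Separated Visits).** *$K$ is bounded, and $U_j-U_{j-1}\ge\kappa$ for some $\kappa>0$. The measure $\mu$ has no atoms and has support $[0,\tau]$.*

**Assumption 3 (Overlap).** *There is a constant $C$ such that $\int g^2d\mu\le C\int\{g(v)-g(u)\}^2d\nu$ for all $g\in L^2(\mu)$ with $\int g\,d\mu=0$.*

Under Assumption 2, $\mu$ agrees with $G$ on $[0,\kappa)$. For $x<\kappa$, $\pi(x,\cdot)$ is the distribution of the first visit given entry at $x$. Assumption 3 is a quantitative identifiability condition. It excludes, for example, a single visit exactly one year after entry, which determines $\Lambda_0$ only up to a periodic function.

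For rates and limit distributions we use local conditions at a point $x_0\in[0,\tau)$.

**Assumption 4 (Local Boundedness at $x_0$).** *For $x$ near $x_0$, the measures $\pi(x,\cdot)$ have uniformly bounded densities with respect to $\mu$. If $x_0>0$, then near $x_0$ the measure $\mu$ has a Lebesgue density $m$ bounded away from zero and infinity.*

**Assumption 5 (Continuity at $x_0$).** *$\lambda_0$ is continuous at $x_0$, and $\pi(x,\cdot)\to\pi(x_0,\cdot)$ in total variation as $x\to x_0$. If $x_0>0$, then $m$ is continuous at $x_0$.*

**Remark 1.** These assumptions do not restrict how quickly $G$ vanishes at zero. For example, suppose that $T\le a$, where $\kappa<a<\tau-\kappa$, and that $T$ has a positive continuous density on $(0,a]$. Let there be one visit, uniform on $[T+\kappa,\tau]$. Assumption 3 follows by comparing $g(T)$ with the average of $g$ over $[a+\kappa,\tau]$ and applying Jensen's inequality. The conditions on the schedule in Assumptions 4 and 5 hold at every $x_0\ne a$.

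### 2.3 Limit of the standard estimator

Suppose that $\pi(x,\cdot)$ converges weakly, as $x\downarrow0$, to a distribution $\pi_0$ with no mass at $\tau$. Let $(V_i,\delta_i)$, $i\ge1$, be independent pairs with $V_i\sim\pi_0$ and $\Pr(\delta_i=1\mid V_i)=1-S_0(V_i)$. They represent the first visits and test results of the earliest entrants. Define
$$
Y_i(w)=\frac{\delta_i}{1-wS_0(V_i)},\qquad
W=\inf\Big\{w\in[0,1]:\sum_{i=1}^kY_i(w)\ge k\text{ for some }k\ge1\Big\}.
$$

**Theorem 1.** *Under Assumptions 1–3 and the convergence above, there are random variables $W_n$, converging in distribution to $W$, such that for every $\eta>0$,*
$$
\sup_{\eta\le t\le\tau-\eta}|\hat S(t)-W_nS_0(t)|\to0\quad\text{in probability}.
$$
*Moreover, $W<1$ almost surely, and*
$$
E\lfloor Y_1(w)\rfloor\le\Pr(W\le w)\le E\,Y_1(w),\qquad 0\le w<1. \tag{1}
$$
*In particular, $\Pr(W=0)=E\{1-S_0(V_1)\}$.*

The standard estimator therefore underestimates survival with probability tending to one. The distribution of $W$ involves only the first visit, so further follow-up does not change it.

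**Remark 2.** If instead a positive fraction of individuals enters at time zero, then $\hat S$ is consistent on $(0,\tau)$. Lemma 1 in Appendix A holds with the same proof, and the atom of $\mu$ at zero forces the error there to vanish.

### 2.4 The anchored estimator

The factor $W_n$ cancels from conditional survival probabilities. Conditioning on survival to a fixed time ignores the events before that time. Conditioning on too early a time leaves the estimator dependent on a few entrants. Near the $k$th entry time, these two errors have orders $T_{(k)}$ and $k^{-1/2}$, and we balance them.

**Definition 2 (Anchored Estimator).** *Let $\hat k$ be the largest $k$ with $kT_{(k)}^2\le1$, or $1$ if there is none. The anchor is $\hat T=T_{(\lceil\hat k/2\rceil)}$. The anchored estimator is*
$$
\tilde S(t)=\exp\{-\hat\Lambda(\hat T,t]\},
$$
*with $\tilde S(t)=1$ for $t\le\hat T$.*

This estimator requires no refitting, and it is defined even when $\hat S$ has collapsed to zero. Define $b_n$ and $r_n$ by
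$$
nb_n^2G(b_n)=1,\qquad r_n=b_n+n^{-1/3}.
$$

**Theorem 2.** *Fix $t\in(0,\tau)$ and the distribution of the schedule among sampled individuals. Suppose that Assumptions 1–3 hold and that Assumption 4 holds at $0$ and $t$. With suprema over all hazards satisfying Assumption 1,*
$$
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{\lambda_0}\Pr\{|\tilde S(t)-S_0(t)|>Rr_n\}=0.
$$
*Conversely, there is $c>0$ such that every sequence of estimators $S_n^*$ satisfies*
$$
\liminf_{n\to\infty}\ \sup_{\lambda_0}\Pr\{|S_n^*-S_0(t)|>cr_n\}\ge c.
$$

To state the limit distribution, define
$$
\bar\omega(x)=\int\frac{\pi(x,dy)}{e^{|\Lambda_0(y)-\Lambda_0(x)|}-1},\qquad
\sigma(t)=\Big\{\frac{4\lambda_0(t)}{m(t)\bar\omega(t)}\Big\}^{1/3}.
$$
Let $Z$ and $Z'$ have Chernoff's distribution, that of the maximizer of $B(s)-s^2$ for a two-sided Brownian motion $B$. For $\rho>0$, let $A_\rho$ be the slope at $s=1/2$ of the greatest convex minorant, on $[0,\infty)$, of
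$$
\Psi(s)=\bar\omega(0)^{-1/2}B(s)+\frac{\rho\lambda_0(0)}{\rho+1}s^{1+1/\rho}.
$$
We take $Z$, $Z'$ and $A_\rho$ to be independent.

**Theorem 3.** *Suppose that Assumptions 1–3 hold.*

*(a) If Assumptions 4 and 5 hold at $t'$ and $t$, where $0<t'<t<\tau$, then*
$$
n^{1/3}\{\hat\Lambda(t',t]-\Lambda_0(t)+\Lambda_0(t')\}\xrightarrow{d}\sigma(t)Z-\sigma(t')Z'.
$$

*(b) Suppose that Assumptions 4 and 5 hold at $0$ and at $t\in(0,\tau)$, that $G$ is regularly varying at zero with index $\rho>0$, and that $b_n/r_n\to\theta\in[0,1]$. Then*
$$
r_n^{-1}\{\tilde S(t)/S_0(t)-1\}\xrightarrow{d}\theta A_\rho+(1-\theta)\sigma(t)Z.
$$

**Remark 3.** The alternative used for the lower bound $b_n$ multiplies the survival function on all of $[b_n,\tau]$ by the same factor. That bound therefore also applies to the restricted mean $\int_0^\tau S_0$. Since $nb_n^2=1/G(b_n)\to\infty$, the restricted mean cannot be estimated uniformly at the root-$n$ rate.

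## 3 Numerical Illustration

Suppose that the earliest entrants have their first visit at a common time, at which the true survival probability is $s$. At $w=(j-1)/(js)$ we have $Y_1(w)=j\delta_1$, so the two bounds in (1) agree:
$$
\Pr\Big(W\le\frac{j-1}{js}\Big)=j(1-s)\qquad\text{for integers }1\le j<\frac1{1-s}.
$$
Table 1 evaluates this formula. With a 10% risk before the first visit, one large study in five understates survival by at least 44% throughout $(0,\tau)$.

**Table 1.** Pairs $(w,\Pr(W\le w))$ for the standard estimator. The probabilities are exact limits, and $w$ is rounded.

| $s$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|
| 0.95 | (0, 0.05) | (0.526, 0.10) | (0.702, 0.15) | (0.789, 0.20) |
| 0.90 | (0, 0.10) | (0.556, 0.20) | (0.741, 0.30) | (0.833, 0.40) |
| 0.80 | (0, 0.20) | (0.625, 0.40) | (0.833, 0.60) | (0.938, 0.80) |

The attainable accuracy depends on early enrollment. If $G(x)$ is of order $x^\rho$, then $b_n$ is of order $n^{-1/(2+\rho)}$. The optimal rate is $n^{-1/3}$ when the entry density is positive at zero, and $n^{-1/4}$ when it vanishes linearly. If $G(x)=e^{-1/x}$ near zero, the optimal rate is $1/\log n$.

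## 4 Discussion

Under left truncation and interval censoring, maximum likelihood recovers the shape of the survival function at the usual rate, but leaves its level to the first few entrants. Anchoring restores the level as accurately as the data allow, up to a constant. The lower bound holds for any bounded number of separated visits. When $b_n$ dominates, a better rate therefore requires more early entrants, and cannot be obtained by adding such visits.

Our results require separated visits and do not cover schedules with arbitrarily short spells. They also treat the entry distribution as unrestricted. If it is known in the source population, as in length-biased sampling, the entry times carry further information.

The choice of time unit in Definition 2 affects constants but not the rate, and we have not optimized it. Future work could use Theorem 3 for this purpose and for constructing confidence intervals.

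## Appendix A. Global Properties of the Maximum Likelihood Fit

Throughout, $c$ and $C$ are positive constants, and "with high probability" means with probability tending to one. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and set
$$
\nabla g(u,v)=g(v)-g(u),\qquad p_0=p_{\Lambda_0},\qquad \hat p=p_{\hat\Lambda},\qquad \ell=\frac{\kappa}{4M},
$$
$$
\phi(z)=\frac1{1-e^{-z}},\qquad \omega(x,y)=\phi\big(|\Lambda_0(y)-\Lambda_0(x)|\vee\ell\big)-1.
$$
We extend $p_0$ symmetrically. On spells, $p_0$ is bounded away from $0$ and $1$, and $\omega=(1-p_0)/p_0$. The scores $\delta/p_0-1$ of one individual's successive spells are martingale differences with conditional variances $\omega$.

We use two results from van der Vaart and Wellner (1996), hereafter VW.

* **(F1)** (VW, Theorem 2.7.5.) The monotone functions with values in $[0,1]$ satisfy $\log N_{[\,]}(\epsilon)\le C/\epsilon$ in $L^2$ of any probability measure. The same bound follows for bounded classes of bounded variation, and for finite sums, products and Lipschitz transforms of such classes.
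* **(F2)** (VW, Lemma 3.4.2.) For a uniformly bounded class with $Ef^2<s^2$, let $\mathcal J=\int_0^s\{1+\log N_{[\,]}(\epsilon)\}^{1/2}d\epsilon$. The expected supremum of the absolute centered sum over $n$ individuals is at most $C(\sqrt n\mathcal J+\mathcal J^2/s^2)$.

**Lemma 1.** *Under Assumptions 1–3, with high probability there is a nondecreasing right-continuous function $L:[0,\tau]\to[-\infty,\infty]$, constant between the atoms of $\hat\Lambda$, such that $\hat\Lambda(u,v]=L(v)-L(u)$ whenever $u<v$ and $L(u)$ or $L(v)$ is finite. With $D=L-\Lambda_0$ and $\bar D=(D\wedge1)\vee(-1)$, it can be chosen so that*
$$
\int\bar D\,d\mu=0,\qquad\|\bar D\|=O_P(n^{-1/3}),\qquad\sup_{[\eta,\tau-\eta]}|D|=o_P(1)\quad\text{for every }\eta>0.
$$

*Proof.* If $v-u\ge\kappa$, let $z$ be the first multiple of $\kappa$ in $[u,v]$. Then $1-p_\Lambda(u,v)=e^{-\Lambda(u,z]}e^{-\Lambda(z,v]}$. There are finitely many values of $z$, and both factors are monotone with values in $[0,1]$. By (F1), the class $\{p_\Lambda\}$ has bracketing entropy at most $C/\epsilon$ in $L^2(\nu)$.

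Let $q_p=p^\delta(1-p)^{1-\delta}$, and let $f_p$ be the sum over one individual's spells of $\log\{(q_p+q_{p_0})/(2q_{p_0})\}$. Each term is bounded and Lipschitz in $p$. By concavity of the logarithm, the sample mean of $f_{\hat p}$ is nonnegative. By Pinsker's inequality,
$$
Ef_p\le-\tfrac12\int(p-p_0)^2d\nu.
$$
By (F2), the centered sample mean of $f_p$ has expected supremum at most $C\{(s/n)^{1/2}+1/(ns)\}$ over an $L^2(\nu)$ ball of radius $s$ around $p_0$. The rate theorem for M-estimators (VW, Theorem 3.2.5) gives
$$
\int(\hat p-p_0)^2d\nu=O_P(n^{-2/3}). \tag{2}
$$

Fix $x\in(0,\tau)$. Assumption 3, applied to the centered indicator of $(x,\tau]$, shows that $\nu(u<x<v)>0$. Hence some open interval around $x$ is, with high probability, covered by a spell with $\delta=0$. The maximized likelihood is positive, so $\hat\Lambda$ is finite on that interval. By compactness, $\hat\Lambda$ is finite with high probability on any fixed $[a,b]\subset(0,\tau)$.

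Choose $[a,b]$ to carry more than half the mass of $\mu$. Set $L(x)=\hat\Lambda(a,x]-\gamma$ for $x\ge a$ and $L(x)=-\hat\Lambda(x,a]-\gamma$ for $x<a$. The integral $\int\bar D\,d\mu$ is continuous in $\gamma$ and has opposite signs as $\gamma\to\pm\infty$. Choose $\gamma$ to make it zero.

For all $u<v$, including those where $L$ is infinite,
$$
|\nabla\bar D(u,v)|\le2\wedge|\hat\Lambda(u,v]-\nabla\Lambda_0(u,v)|\le C|\hat p(u,v)-p_0(u,v)|.
$$
Assumption 3 and (2) now give the bound on $\|\bar D\|$.

Finally, if $D(x)>\epsilon$ at some $x\in[\eta,\tau-\eta]$, then $D>\epsilon/2$ on $[x,x+\min\{\eta,\epsilon/(2M)\}]$. Such intervals have $\mu$-mass bounded below, so this event has vanishing probability. Negative values are treated in the same way. ∎

A consequence is that, with high probability, $\hat\Lambda(u,v]\ge\ell$ whenever $v-u\ge\kappa$. We work on this event from now on. For each spell let $\psi=\delta/\hat p(u,v)-1$, and define
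$$
\Gamma(x)=\sum_{\text{spells}:\ u\le x<v}\psi.
$$

**Lemma 2.** *$\Gamma\le0$ everywhere, and $\Gamma(z-)=0$ if $z=0$ or $z$ is an atom of $\hat\Lambda$.*

*Proof.* The sum is empty before the first observation time and from the last one onwards. Otherwise let $z$ be the first observation time after $x$. If $\hat\Lambda\{z\}$ is finite, then $\Gamma(x)$ is the derivative of the log-likelihood with respect to this mass. It is nonpositive, and it is zero if the mass is positive. If $\hat\Lambda\{z\}=\infty$, then every spell in the sum has $\delta=1$ and $\hat p=1$, so $\Gamma(x)=0$. ∎

The next lemma shows that averages of the error are smaller than its norm.

**Lemma 3.** *Under Assumptions 1–3, $\int k\bar D\,d\mu=o_P(n^{-1/3})$ for every fixed $k\in L^2(\mu)$.*

*Proof.* Let $g$ be Lipschitz, and set $\bar g=g\circ\Lambda_0^{-1}\circ\{(L\vee0)\wedge\Lambda_0(\tau)\}$. Then $|\bar g-g|\le C|\bar D|$, the total variation of $\bar g$ is bounded by a constant, and $\bar g$ changes only at atoms of $\hat\Lambda$. By Lemma 2,
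$$
\sum_{\text{spells}}\psi\,\nabla\bar g=\sum_{z}\{\bar g(z)-\bar g(z-)\}\Gamma(z-)=0.
$$
The summands on the left belong to a bounded class with entropy at most $C/\epsilon$. Thus (F2) gives
$$
\int(p_0/\hat p-1)\nabla\bar g\,d\nu=O_P(n^{-1/2}).
$$
We also have
$$
p_0/\hat p-1=-\omega\nabla\bar D+O\{\bar D(u)^2+\bar D(v)^2\}.
$$
This is Taylor's formula when $|D|\le1$ at both endpoints, and it holds by boundedness otherwise. Define $\mathcal E(f,g)=\int\omega\,\nabla f\,\nabla g\,d\nu$. The last two displays give
$$
\mathcal E(\bar D,g)=O_P(n^{-1/2})+O(\|\bar D\|^2)=o_P(n^{-1/3}).
$$

The form $\mathcal E$ is bounded on $L^2(\mu)$, Lipschitz functions are dense, and $n^{1/3}\|\bar D\|=O_P(1)$. Hence $\mathcal E(\bar D,g)=o_P(n^{-1/3})$ for every $g\in L^2(\mu)$. By Assumption 3, $\mathcal E$ is an equivalent inner product on the mean-zero functions. The Riesz representation theorem gives a $g$ with $\mathcal E(f,g)=\int kf\,d\mu$ for all mean-zero $f$. Take $f=\bar D$. ∎

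## Appendix B. The Standard Estimator

### B.1 Local characterization

Fix $x_0\in[0,\tau)$ and $\eta\le\kappa/8$ with $x_0+\eta<\tau$, and with $\eta<x_0$ if $x_0>0$. Let $\mathcal N=[x_0-\eta,x_0+\eta]\cap[0,\tau]$.

Each spell $(u,v,\delta)$ has two *ends*, $(x,y,\delta)=(u,v,\delta)$ and $(v,u,\delta)$. We say that an end is located at $x$. For a real level $\alpha$, define
$$
d_\alpha(y)=\phi\big(|L(y)-\alpha|\vee\ell\big),\qquad z_\alpha=\inf\{x\in[0,\tau]:L(x)>\alpha\},
$$
$$
Q_\alpha(s)=\sum_{\text{ends}:\ x\in\mathcal N,\ x\le s}\operatorname{sgn}(y-x)\{\delta d_\alpha(y)-1\}.
$$
Note that $L(x)>\alpha$ if and only if $z_\alpha\le x$. Call $\alpha$ *admissible* if $|\alpha-\Lambda_0(x_0)|\le\eta/(2M)$, or if $x_0=0$ and $\alpha<0$.

**Lemma 4.** *With high probability, the following hold for all admissible $\alpha$.*

*(i) $\operatorname{sgn}(y-x_0)\{L(y)-\alpha\}\ge\ell$ whenever $|y-x_0|\ge7\kappa/8$.*

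*(ii) $z_\alpha\in\mathcal N$, and $Q_\alpha(z_\alpha-)\ge Q_\alpha(s)$ for all $s\in\mathcal N$.*

*Proof.* Apply Lemma 1 at those of the points $x_0\pm3\kappa/4$ and $x_0\pm\eta$ that lie in $(0,\tau)$. Monotonicity of $L$ then gives (i) and $z_\alpha\in\mathcal N$.

An end located at $x\in\mathcal N$ contributes $\operatorname{sgn}(y-x)\psi$ to the jump of $\Gamma$ at $x$. By (i), its contribution to $Q_\alpha$ is the same expression with $L(x)$ replaced by $\alpha$. Because $\phi$ is decreasing, this expression is nondecreasing in $L(x)$ for either sign of $y-x$. For $s\ge z_\alpha$, Lemma 2 therefore gives
$$
Q_\alpha(s)-Q_\alpha(z_\alpha-)\le\Gamma(s)-\Gamma(z_\alpha-)\le0.
$$
For $s<z_\alpha$, it gives
$$
Q_\alpha(z_\alpha-)-Q_\alpha(s)\ge\Gamma(z_\alpha-)-\Gamma(s)\ge0. \qquad ∎
$$

### B.2 Proof of Theorem 1

*Properties of $W$.* The random walk $\sum_{i\le k}\{Y_i(1)-1\}$ is centered and nondegenerate, so it is almost surely positive for some $k$. By continuity in $w$, $W<1$.

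For $w'<1$ we have $EY_1(w')<1$, so only finitely many $k$ satisfy $\sum_{i\le k}Y_i(w')\ge k$. By monotonicity and continuity, for each $w<1$ the event $\{W\le w\}$ agrees almost surely with
$$
\Big\{\sum_{i\le k}Y_i(w)\ge k\text{ for some }k\Big\}.
$$
The upper bound in (1) is the maximal inequality for the reverse martingale of sample means. For the lower bound we use the ballot theorem (Takács, 1967): if $\xi_i$ are independent copies of a nonnegative integer-valued variable with mean below one, then $\Pr(\xi_1+\dots+\xi_k<k\text{ for all }k)=1-E\xi_1$. Apply it to $\xi_i=\lfloor Y_i(w)\rfloor$.

*Factorization.* Let $W_n=e^{L(0)}$. Wherever $L(t)$ is finite,
$$
\hat S(t)=W_nS_0(t)e^{-D(t)}.
$$
Since $L(0)\le L(\eta)$ for every $\eta>0$, Lemma 1 gives $W_n\le1+o_P(1)$ and the uniform approximation. It remains to find the limit of $W_n$.

*Reduction to a random walk.* Fix $w\in(0,1)$, and apply Lemma 4 with $x_0=0$ and $\alpha=\log w$. The ends located in $\mathcal N$ are exactly the entries there. Let $(V_{[i]},\delta_{[i]})$ be the first visit and test result of the individual who enters at $T_{(i)}$. For $T_{(k)}\le\eta$,
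$$
Q_\alpha(T_{(k)})=\sum_{i=1}^k\Big\{\frac{\delta_{[i]}}{1-we^{-L(V_{[i]})}}-1\Big\}. \tag{3}
$$
If $W_n\le w$, then $z_\alpha>T_{(1)}$, and Lemma 4 shows that one of these sums is at least $Q_\alpha(0)=0$. If $W_n>w$, then $z_\alpha=0$, and none of them is positive.

Given the entry times, the pairs $(V_{[i]},\delta_{[i]})$ are independent. For fixed $k_0$ we have $T_{(k_0)}\to0$, so the first $k_0$ pairs converge jointly in distribution to $(V_i,\delta_i)_{i\le k_0}$. By Lemma 1 and $\pi_0\{\tau\}=0$, the first $k_0$ sums in (3) converge jointly to $\sum_{i\le k}\{Y_i(w)-1\}$.

*Later entrants.* By Lemma 1 and monotonicity, with high probability $we^{-L(y)}\le\sqrt w\,S_0(y)$ for all $y\in[\kappa,\tau]$. The terms of (3) are then at most
$$
\frac{\delta_{[i]}}{1-\sqrt w\,S_0(V_{[i]})}-1.
$$
Given the entry times, these variables are independent and bounded. Since $p_0(u,v)\le1-S_0(v)$, their means are at most $-(1-\sqrt w)S_0(\tau)$. By Hoeffding's inequality, the probability that (3) is nonnegative for some $k>k_0$ is at most $\sum_{k>k_0}e^{-ck}+o(1)$.

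On $\{W<w\}$, some limiting sum is strictly positive. Letting $n\to\infty$ and then $k_0\to\infty$, we obtain
$$
\Pr(W<w)\le\liminf\Pr(W_n\le w)\le\limsup\Pr(W_n\le w)\le\Pr(W\le w).
$$
Hence $W_n$ converges in distribution to $W$. ∎

## Appendix C. The Optimal Rate

### C.1 Noise and drift

Suppose that Assumption 4 holds at $x_0$, and take $\eta$ small enough that its bounds hold on $\mathcal N$. Each $d_\alpha$ is unimodal with values in $[1,\phi(\ell)]$. It therefore lies in the class $\mathcal B$ of functions whose supremum norm and total variation are at most $2\phi(\ell)$.

For an interval $I\subset\mathcal N$ and $d\in\mathcal B$, let $\mathbb G(I,d)$ be the sum of $\operatorname{sgn}(y-x)\{\delta d(y)-1\}$ over the ends located in $I$, minus its expectation for fixed $d$. The increment of $Q_\alpha$ over $I$ is
$$
\mathbb G(I,d_\alpha)+n\int_IH_\alpha\,d\mu,\qquad
H_\alpha(x)=\int\operatorname{sgn}(y-x)\{p_0(x,y)d_\alpha(y)-1\}\pi(x,dy). \tag{4}
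$$

*Noise.* Let $J\subset\mathcal N$ be an interval with $n\mu(J)\ge1$. An individual has at most two ends in $J$. Bracket the intervals $I\subset J$ using a partition of $J$ into cells of mass $\epsilon^2\mu(J)$, and bracket $d$ using (F1). By Assumption 4, the resulting class has entropy at most $C/\epsilon$ at scale $\epsilon\sqrt{\mu(J)}$. Hence (F2) gives, for $0<\epsilon\le1$,
$$
E\sup_{I\subset J,\ d\in\mathcal B}|\mathbb G(I,d)|\le C\sqrt{n\mu(J)}, \tag{5}
$$
$$
E\sup_{I\subset J,\ \|d-d'\|\le\epsilon}|\mathbb G(I,d)-\mathbb G(I,d')|\le C\big\{\sqrt{n\mu(J)\epsilon}+1/\epsilon\big\}. \tag{6}
$$
Fix an interval $I_0\subset\mathcal N$ with $n\mu(I_0)\ge1$. The intervals $I\supset I_0$ with $\mu(I)<2^{j+1}\mu(I_0)$ all lie in one interval of mass at most $2^{j+2}\mu(I_0)$. Summing (5) over dyadic ranges of $\mu(I)$ gives
$$
E\sup_{I_0\subset I\subset\mathcal N,\ d\in\mathcal B}\frac{|\mathbb G(I,d)|}{n\mu(I)}\le\frac{C}{\sqrt{n\mu(I_0)}}. \tag{7}
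$$

*Drift.* Let $|\alpha-\Lambda_0(x_0)|\le\eta/(2M)$, and write $\zeta=\alpha-\Lambda_0(x)$. By Lemma 4(i) and the Taylor expansion used in Lemma 3, the integrand of $H_\alpha(x)$ is
$$
\omega(x,y)\{\zeta-\bar D(y)\}+O\{\zeta^2+\bar D(y)^2\}.
$$
Let $k_x$ be the $\mu$-density of $\omega(x,y)\pi(x,dy)$. It is bounded uniformly over $x\in\mathcal N$. Thus
$$
|H_\alpha(x)-\bar\omega(x)\zeta|\le C\zeta^2+e_n(x),\qquad e_n(x)=\Big|\int k_x\bar D\,d\mu\Big|+C\|\bar D\|^2. \tag{8}
$$
Since $\bar\omega$ is bounded below, we may shrink $\eta$ so that $C\zeta^2\le\bar\omega(x)|\zeta|/2$. By Lemma 1, $\sup_{\mathcal N}e_n=O_P(n^{-1/3})$.

If Assumption 5 also holds, then $\|k_x-k_{x_0}\|\to0$ as $x\to x_0$. Lemma 3 then gives $e_n(x)=o_P(n^{-1/3})$ uniformly over $|x-x_0|\le n^{-1/6}$. Combining the two bounds,
$$
\sup_{x\in\mathcal N}\frac{e_n(x)}{n^{-1/3}+|x-x_0|}=o_P(1). \tag{9}
$$

**Lemma 5.** *Suppose that Assumptions 1–3 hold and that Assumption 4 holds at $x_0$. Let $h=h_n\to0$. Let $a_1<a_2\le a_3<a_4$ be nonrandom points within distance $h$ of $x_0$, with $n\mu(a_1,a_2]$ and $n\mu(a_3,a_4]$ at least $ch^{-2}$. Then*
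$$
\sup_{a_2\le x\le a_3}|L(x)-\Lambda_0(x_0)|=O_P(h+n^{-1/3}).
$$
*If Assumption 5 holds at $x_0$, the bound is $O_P(h)+o_P(n^{-1/3})$.*

*Proof.* Take $\alpha=\Lambda_0(x_0)+Rh+\epsilon n^{-1/3}$ with $R>2M$ and $\epsilon>0$. If $L(a_3)>\alpha$, then $z_\alpha\le a_3$. By Lemma 4, the increment of $Q_\alpha$ over $I=[z_\alpha,a_4]$ is nonpositive.

For $x\in I$, Assumption 1 gives
$$
\zeta\ge(R-2M)h+\epsilon n^{-1/3}+|x-x_0|/M.
$$
By (8), $H_\alpha\ge c(R-2M)h$ on $I$, with probability arbitrarily close to one if $\epsilon$ is large. Under Assumption 5, (9) gives the same inequality with high probability for every $\epsilon>0$.

By (4), a nonpositive increment then requires $|\mathbb G(I,d_\alpha)|\ge c(R-2M)h\,n\mu(I)$. Since $I\supset(a_3,a_4]$, (7) bounds the probability of this event by $C/(R-2M)$.

For the lower deviation, take $\alpha=\Lambda_0(x_0)-Rh-\epsilon n^{-1/3}$. If $L(a_2)\le\alpha$, the increment of $Q_\alpha$ over $(a_1,z_\alpha)\supset(a_1,a_2]$ is nonnegative. The same argument applies with signs reversed. ∎

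### C.2 Proof of Theorem 2

*Upper bound.* We have $b_n\to0$ and $nG(b_n)=b_n^{-2}\to\infty$. The number of entries before $b_n$ is therefore $b_n^{-2}\{1+o_P(1)\}$. Because $kT_{(k)}^2$ increases with $k$, it follows that
$$
\hat kb_n^2\to1\quad\text{and}\quad G(\hat T)/G(b_n)\to1/2\quad\text{in probability}. \tag{10}
$$
Apply Lemma 5 at $x_0=0$ with $h=b_n$, $a_1=0$ and $a_4=b_n$, choosing $G(a_2)=G(b_n)/3$ and $G(a_3)=2G(b_n)/3$. By (10), $L(\hat T)=O_P(r_n)$. Apply it again at $x_0=t$ with $h=n^{-1/3}$ and the points $t-h,t,t,t+h$. This gives $D(t)=O_P(n^{-1/3})$. The rate follows from
$$
\log\tilde S(t)-\log S_0(t)=L(\hat T)-D(t). \tag{11}
$$

Given the schedule, each potential spell is contributed with probability between $e^{-M\tau}$ and $1$. The measures $\nu$ for different hazards thus have uniformly bounded densities with respect to one another. Hence Assumptions 2–4 hold with common constants. Lemmas 1 and 4 and the first part of Lemma 5 use only these constants and $M$, so the bound is uniform in $\lambda_0$.

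*Lower bound.* Take $\lambda_0=1$, $\epsilon=1-1/M$ and $h=n^{-1/3}$. The alternatives
$$
\lambda_1=1+\epsilon1_{(0,b_n]},\qquad\lambda_2=1+\epsilon1_{(t-h,t]}-\epsilon1_{(t,t+h]}
$$
satisfy Assumption 1. By the chain rule, the Kullback–Leibler divergence between the samples under $\lambda_0$ and $\lambda_j$ is at most
$$
Cn\int(p_{\Lambda_j}-p_0)^2d\nu.
$$
For $j=1$, only spells that begin before $b_n$ are affected, so this is at most $Cnb_n^2G(b_n)=C$. For $j=2$, only spells with an endpoint in $(t-h,t+h)$ are affected, so it is at most $Cnh^3=C$.

The two alternatives change the survival probability at $t$ by at least $cb_n$ and $ch$, respectively. Any test between two distributions with divergence at most $C$ has maximal error probability at least $e^{-C}/4$ (Tsybakov, 2009, Theorem 2.2). Choosing the alternative with the larger separation proves the bound. ∎

## Appendix D. Proof of Theorem 3

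We treat two cases together. At an interior point $x_0$, let $h=n^{-1/3}$ and $F(s)=m(x_0)s$ for $s\in\mathbb R$. At $x_0=0$, assume for now that $\theta>0$, and let $h=b_n$ and $F(s)=s^\rho$ for $s\ge0$. In both cases $n^{-1/3}=O(h)$ and, locally uniformly in $s$,
$$
nh^2\int_{x_0}^{x_0+hs}d\mu\to F(s).
$$
Fix $z\in\mathbb R$ and let $\alpha=\Lambda_0(x_0)+hz$. Write $\lambda=\lambda_0(x_0)$ and $\bar\omega=\bar\omega(x_0)$.

*The local process.* We claim that, uniformly on compact sets,
$$
h\{Q_\alpha(x_0+hs)-Q_\alpha(x_0)\}\xrightarrow{d}\sqrt{\bar\omega}\,B\{F(s)\}+\bar\omega\int_0^s(z-\lambda r)\,dF(r). \tag{12}
$$
The drift in (4) converges to the second term by (8) and (9).

For the noise, let $d_*(y)=\phi(|\Lambda_0(y)-\Lambda_0(x_0)|\vee\ell)$. Then $\|d_\alpha-d_*\|=o_P(1)$. By (6), letting $n\to\infty$ and then $\epsilon\to0$, we may replace $d_\alpha$ by $d_*$. The contribution of each end then differs by $O(h)$ from the signed true score $\operatorname{sgn}(y-x)(\delta/p_0-1)$. Scores of different spells are uncorrelated, so the covariance function converges to that of $\sqrt{\bar\omega}B\{F(s)\}$. The summands are bounded, are indexed by intervals, and are multiplied by $h\to0$. The functional Lindeberg theorem (VW, Theorem 2.11.22) gives (12).

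The convergence holds jointly at two different points whose scales $h$ are comparable. Only spells with one end in each window contribute to the covariance of the true scores. By Assumption 4, their scaled contribution for windows $I$ and $I'$ is $O\{nh^2\mu(I)\mu(I')\}=o(1)$. The two limits are therefore independent.

*The maximizer.* Let $R\ge1$. If $z_\alpha>x_0+Rh$, then by Lemma 4 the increment of $Q_\alpha$ over $(x_0+Rh/2,z_\alpha)$ is nonnegative. On this interval $\zeta\le h\{z-R/(2M)\}$. The interval contains $I_0=(x_0+Rh/2,x_0+Rh]$, and $n\mu(I_0)\ge ch^{-2}$ for large $n$, with $c$ independent of $R$. By (4), (7) and (8), the limiting probability of this event tends to zero as $R\to\infty$. The event $z_\alpha<x_0-Rh$ is handled in the same way.

Thus $(z_\alpha-x_0)/h$ is tight. By Lemma 4, it maximizes the left side of (12) up to an error $O(h)$. The right side has an almost surely unique maximizer (Kim and Pollard, 1990, Lemma 2.6). By the argmax theorem (VW, Theorem 3.2.2), $(z_\alpha-x_0)/h$ converges in distribution to this maximizer, jointly at the two points.

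*Interior points.* By Brownian scaling, the maximizer has the distribution of $\{z-\sigma(x_0)Z\}/\lambda$. Since $D(x_0)>hz$ if and only if $z_\alpha\le x_0$,
$$
n^{1/3}D(x_0)\xrightarrow{d}\sigma(x_0)Z.
$$
Part (a) follows because $\hat\Lambda(t',t]-\Lambda_0(t)+\Lambda_0(t')=D(t)-D(t')$.

*The anchor.* Substitute $s'=s^\rho$ in (12) and replace $B$ by $-B$. Maximizing the limit is then the same as minimizing $\Psi(s')-zs'$. By (10) and regular variation, $(\hat T/b_n)^\rho\to1/2$ in probability.

Brownian motion has lower right derivative $-\infty$ at any fixed point, almost surely. Hence $\Psi$ does not touch its greatest convex minorant at $1/2$, and the minorant is linear near that point, with slope $A_\rho$. The minimizer of $\Psi(s')-zs'$ is below $1/2$ if $A_\rho>z$ and above $1/2$ if $A_\rho<z$. Since $L(\hat T)>b_nz$ if and only if $z_\alpha\le\hat T$,
$$
L(\hat T)/b_n\xrightarrow{d}A_\rho.
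$$

If $0<\theta<1$, this limit is independent of that of $n^{1/3}D(t)$. If $\theta=1$, then $D(t)=o_P(r_n)$. If $\theta=0$, the second part of Lemma 5 gives $L(\hat T)=o_P(r_n)$. In each case, part (b) follows from (11) and the symmetry of $Z$. ∎
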